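# Poincaré surgery in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the fundamental theorem of Poincaré surgery in every dimension and for every fundamental group. We show that the Poincaré transversality obstruction is injective in every dimension and bijective in dimensions $d\ge4$. We also classify Poincaré normal maps in a metastable range up to homotopy equivalence. The main tool realizes an algebraic null-cobordism by a Poincaré pair. Its proof uses neither manifolds nor embedding theorems.

## 1. Introduction

Let $B$ be a connected space with a stable spherical fibration $\xi$. Put $\pi=\pi_1B$, $w=w_1\xi$ and $L_d=L_d^h$. For a space $P$ over $B$, let $P^\xi$ be the Thom spectrum.

A *Poincaré space over $B$* of dimension $d$ is a homotopy finite $P\to B$ with a class $\alpha_P\in\pi_d(P^\xi)$ whose Hurewicz image is a fundamental class. A Poincaré pair $(W,P)$ over $B$ is defined likewise, by a class $\rho_W\in\pi_{d+1}(W^\xi/P^\xi)$.

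Let $X$ be a connected Poincaré space with Spivak fibration $\xi$. A *normal map* $f:M\to X$ is a Poincaré space over $X$ of degree one. We give $X$ the class $\alpha_X=f_*\alpha_M$. Ranicki's surgery obstruction $\sigma(f)\in L_d(\pi_1X,w)$ is defined in every dimension [R1].

A *$d$-cycle* is a pair $(P,\rho)$ with $\rho\in\pi_{d+1}(B^\xi/P^\xi)$, such that $(P,\partial\rho)$ is a Poincaré space over $B$. It *bounds* if $\rho$ is the image of $\rho_W$ for some Poincaré pair $(W,P)$ over $B$. The bordism group $\mathcal F_d(B,\xi)$ of cycles lies in an exact sequence
$$\cdots\to\mathcal F_d(B,\xi)\to\Omega^P_d(B,\xi)\to\pi_d(B^\xi)\to\mathcal F_{d-1}(B,\xi)\to\cdots .$$
A normal map $f$ determines a cycle $x_f=(M\sqcup X,\rho)$ over $X$, where $\rho$ is the unique class with boundary $(\alpha_M,-\alpha_X)$. There is a natural homomorphism $\sigma':\mathcal F_d(B,\xi)\to L_d(\pi,w)$ with $\sigma'(x_f)=\sigma(f)$. See [K1, §§3, 4, 6] for these facts. We ignore universal signs that depend only on conventions.

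### Previous results

- Klein [K2] proves, for $d\ge8$, that $\sigma(f)=0$ implies that $f$ is normally cobordant to a homotopy equivalence, that $\sigma$ is onto, and that $\sigma'$ is bijective. His proofs are homotopy-theoretic. In the simply connected case, [K1] proves the first statement for $d=5$ and $d\ge7$.
- The program was announced by Quinn [Q1]. Levitt [Le], Jones [J], Hodgson [Ho] and Hausmann–Vogel [HV] developed it using manifold theory. The resulting theorems are usually stated for $d\ge5$; see [R2, §19].
- Quinn [Q2, 3.5] proposed that highly connected algebraic null-cobordisms can be realized for normal spaces of dimension at least $4$. This corresponds to $d\ge3$. That preprint explicitly calls its statements "conjectures with hints", and I know of no proof.

### New results

**Theorem A.** *Let $f:M\to X$ be a normal map of Poincaré spaces of any dimension $d\ge0$. If $\sigma(f)=0$, then $f$ is normally cobordant to a homotopy equivalence.*

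**Theorem B.** *The map $\sigma':\mathcal F_d(B,\xi)\to L_d(\pi,w)$ is injective for all $d\ge0$ and bijective for $d\ge4$. In particular there is an exact sequence*
$$\cdots\to\pi_5(B^\xi)\to L_4(\pi,w)\to\Omega_4^P(B,\xi)\to\pi_4(B^\xi)\to L_3(\pi,w).$$
*If $X$ is a connected Poincaré space of dimension $d\ge4$, every element of $L_d(\pi_1X,w)$ is the obstruction of a normal map to $X$.*

The next two theorems use quadratic Poincaré objects in parametrised spectra (§2). A cycle over a finite complex has a *quadratic boundary* $(N_0,\psi_0)$, and a normal map has a *quadratic kernel* $(N_f,\psi_f)$. Both are defined in §4.

**Theorem C (resolution).** *Let $B$ be homotopy finite, $k\ge2$ and $3\le n\le3k-1$. Let $(P,\rho)$ be an $(n-1)$-cycle, and let $N_0\to N$ be a null-cobordism of its quadratic boundary with $N$ $k$-connective. Then $(P,\rho)$ bounds a Poincaré pair $(W,P)$ such that $W\to B$ is $k$-connected and has stable kernel $N$.*

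**Theorem D (classification).** *Let $(X,\xi,\alpha_X)$ be a connected Poincaré space of dimension $d\ge3$, and let $k\ge2$. Consider $k$-connected normal maps $f:M\to X$ with $f_*\alpha_M=\alpha_X$, up to homotopy equivalence over $X$ preserving $\alpha_M$. Send $f$ to the isomorphism class of $(N_f,\psi_f)$, a $k$-connective quadratic Poincaré object of dimension $d$ over $X$. This assignment is surjective if $d\le3k-1$ and bijective if $d\le3k-2$.*

Theorem A removes the dimension hypothesis from the main theorem of [K2]. Its case $d=3$, which constructs four-dimensional Poincaré cobordisms with no restriction on the fundamental group, lies below the range of the manifold methods as well. Theorem C proves a version of Quinn's proposal, with parametrised spectra in place of based chain complexes, and in a larger connectivity range. Theorem D refines realization from bordism classes to homotopy types.

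I have not been able to consult [HV], and its exact sequence is sometimes quoted for $d=4$ too. For $4\le d\le7$ I therefore claim only the manifold-free proofs of Theorems A and B as new. The cases $d\le2$ are easy consequences of the classification of Poincaré surfaces.

Surjectivity of $\sigma'$ fails for $d\le2$. I do not settle it for $d=3$, but §7 shows that it would contradict Wall's conjecture on aspherical Poincaré 3-complexes.

### Method and credit

Instead of performing surgeries, we construct the fibrewise suspension spectrum of the desired Poincaré pair and then desuspend it. The pushout that builds this spectrum follows [Q2, 3.3], which rests on Ranicki's algebraic boundary. The desuspension adapts the idea of Klein's metastable theorem [K0]; compare Heuts's Tate coalgebras [He]. The quadratic structures are forms of the geometric Hopf invariant [CR] and of the visible structures of Weiss–Williams [WW].

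The key point is Step 2 of §5. There, duality shows that an algebraic null-cobordism supplies all the data needed to desuspend.

## 2. Parametrised spectra

We work in $\infty$-categories, so all limits and colimits are homotopical. The cofibre of $E\to F$ is written $F/E$. A spectrum is *$k$-connective* if $\pi_i=0$ for $i<k$. A map of spectra is *$k$-connected* if its fibre is $k$-connective.

Let $\mathrm{Sp}^B=\mathrm{Fun}(B,\mathrm{Sp})$, with fibrewise smash product $\otimes$ and unit $\mathbb S$. Connectivity is measured fibrewise. For $y:Y\to B$, let $y_!$ be the left adjoint of restriction. Put
$$[Y]=y_!\mathbb S,\qquad \langle E\rangle=\operatorname{colim}_B(E\otimes\xi).$$
The fibres of $[Y]$ are $\Sigma^\infty_+Y_b$, and $\langle[Y]\rangle=Y^\xi$. The *stable kernel* of $Y\to B$ is the fibre of $[Y]\to\mathbb S$. An object is *finite* if it is built from finitely many cells $\Sigma^i[b]$, where $b\in B$ and $i\in\mathbb Z$.

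Let $q:B\to B\pi$ be the canonical map. The *linearisation* of $E$ is the $\mathbb Z\pi$-chain complex $C(E)=\mathbb Z\otimes q_!E$. Thus $C([Y])=C_*(\tilde Y)$, where $\tilde Y$ is the induced $\pi$-cover.

If $E$ is $k$-connective, then so is $\langle E\rangle$, and $\pi_kE_b\cong H_kC(E)$ by the Hurewicz theorem. This module is finitely generated if $E$ is finite. In particular, $C$ detects equivalences between finite objects.

### Duality

For finite $E$ there is a finite $E^\vee$ with $\operatorname{map}(E^\vee,F)\simeq\langle E\otimes F\rangle$. Indeed, this holds for $E=[b]$ with $[b]^\vee\simeq[b]$, and the general case follows by exactness.

A class in $\pi_n\langle E\otimes F\rangle$ is *perfect* if its adjoint $\Sigma^nE^\vee\to F$ is an equivalence. Checking on cells shows that $E^{\vee\vee}\simeq E$, and that duality commutes with $y_!$ and with $C$. Hence perfectness is symmetric in $E$ and $F$, is preserved by pushforward, and is detected by $C$.

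We use two forms of the five lemma. Let $E_1\to E$ and $F_1\to F$ be maps of finite objects.

**(2a)** Take a class in $\pi_n\langle E\otimes F\rangle$ with a null-homotopy of its image in $\langle E/E_1\otimes F/F_1\rangle$. It induces classes in $\pi_n\langle E/E_1\otimes F_1\rangle$ and $\pi_n\langle E_1\otimes F/F_1\rangle$. If these two are perfect, so is the original class.

**(2b)** Take a class in $\pi_n\langle(E\otimes F)/(E_1\otimes F_1)\rangle$ with perfect boundary. Its image in $\langle E\otimes F/F_1\rangle$ is perfect if and only if its image in $\langle E/E_1\otimes F\rangle$ is perfect.

In each case the three adjoints form a map from a cofibre sequence of duals to $F_1\to F\to F/F_1$.

### Quadratic objects

Let $D_2N=(N\otimes N)_{hC_2}$, with transfer $\operatorname{tr}:D_2N\to N\otimes N$. A *quadratic Poincaré object* of dimension $d$ is a finite $N_0$ with a class $\psi\in\pi_d\langle D_2N_0\rangle$ such that $\operatorname{tr}\psi$ is perfect.

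A *null-cobordism* of it is a map $N_0\to N$ to a finite object, together with a class $\chi\in\pi_{d+1}\langle D_2N/D_2N_0\rangle$. We require that $\partial\chi=\psi$ and that $\operatorname{tr}\chi\in\pi_{d+1}\langle N\otimes N/N_0\rangle$ is perfect. We say that it has dimension $d+1$.

Cobordism classes form a group $L_d(B,\xi)$, in which an object is zero exactly when it has a null-cobordism. We use the following published theorem.

**Algebraic $\pi$-$\pi$ theorem** ([WW]; see also [C+, III, Cor. 1.2.33]). *Linearisation is an isomorphism $L_d(B,\xi)\cong L_d(\pi,w)$ for all $d$.*

**Lemma 2.1.** *A null-cobordism $N_0\to N$ of dimension $n$ can be replaced by a null-cobordism of the same object in which $N$ is $\lfloor n/2\rfloor$-connective. If $N_0=0$, this can be done without changing the cobordism class of $(N,\chi)$.*

*Proof.* We recall algebraic surgery on the interior of a pair ([R1, I, §4], [C+, II, §2.4]). A map $K\to N$ from a finite object has a dual $N/N_0\simeq\Sigma^nN^\vee\to\Sigma^nK^\vee$. Suppose the image of $\chi$ in $\pi_n\langle D_2\Sigma^nK^\vee\rangle$ vanishes. Then there is a new null-cobordism, cobordant to the old one relative to $N_0$, on
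$$N'=\operatorname{fib}(N/K\to\Sigma^nK^\vee).$$

Let $N$ be $i$-connective with $i<\lfloor n/2\rfloor$. Take for $K$ a finite sum of $i$-cells generating $\pi_iN_b$. Then $\Sigma^nK^\vee$ is $(n-i)$-connective. The obstruction group vanishes because $2(n-i)>n$. Since $n-i\ge i+2$, the object $N'$ is $(i+1)$-connective. Now iterate. ∎

## 3. A quadratic approximation to the diagonal

In this section spectra are unparametrised. Later we apply all constructions fibrewise.

Using the Tate diagonal [NS, III.1], put
$$V(E)=(E\otimes E)^{hC_2}\times_{(E\otimes E)^{tC_2}}E .$$
This is the genuine $C_2$-fixed point spectrum of the smash square of $E$. It lies in a fibre sequence $D_2E\to V(E)\to E$, so $V$ is reduced and 2-excisive. Let $1\in\Omega^\infty V(\mathbb S)$ be the unit of the equivariant sphere. For a space $F$, the map $\Sigma^\infty_+F\to V(\Sigma^\infty_+F)$ given by $x\mapsto V(x)(1)$ is the equivariant diagonal.

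A map $a:E\to F$ of spectra with fibre $N$ gives a $C_2$-equivariant fibre sequence
$$N\otimes N\to E\otimes E\to R(a):=(E\otimes F)\times_{F\otimes F}(F\otimes E).$$

Now let $\epsilon:E\to\mathbb S$ be an augmented spectrum with fibre $N$, and put $R=R(\epsilon)=E\times_{\mathbb S}E$. The fibre $N\times N$ of $R\to\mathbb S$ is coinduced, so $R^{tC_2}\simeq\mathbb S^{tC_2}$. Define
$$V'(E)=R^{hC_2}\times_{R^{tC_2}}E .$$
The fibre of $V(E)\to V'(E)$ is the fibre of $(N\otimes N)^{hC_2}\to(N\otimes N)^{tC_2}$, which is $D_2N$.

The diagonal $E\to R^{hC_2}$ and the identity of $E$ define a natural map $E\to V'(E)$. Indeed, by naturality both composites to $R^{tC_2}\simeq\mathbb S^{tC_2}$ factor through $\epsilon$, and for $E=\mathbb S$ the point $1$ supplies a homotopy between them. Set
$$U(E)=V(E)\times_{V'(E)}E .$$
By construction there is a natural map of fibre sequences
$$\begin{array}{ccccc}
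D_2N&\longrightarrow&U(E)&\xrightarrow{\ p\ }&E\\
\downarrow{\scriptstyle\operatorname{tr}}&&\downarrow&&\downarrow{\scriptstyle\mathrm{diag}}\\
N\otimes N&\longrightarrow&E\otimes E&\longrightarrow&R(\epsilon).
\end{array}\tag{3.1}$$
The top row also maps to $D_2E\to V(E)\to E$. This map is induced by $N\to E$ on the left and is the identity on the right.

Since $U(\mathbb S)=\mathbb S$, the points of a space $F$ assemble to a natural section of $p$,
$$\Delta:\Sigma^\infty_+F\to U(\Sigma^\infty_+F).$$
It lifts the equivariant diagonal.

The functor $\Sigma^\infty_+$ from spaces to augmented spectra has right adjoint $A(E)=\operatorname{Map}_{/\mathbb S}(\mathbb S,E)$. Let $\mathrm{ev}$ be the counit and put
$$c=U(\mathrm{ev})\circ\Delta:\ \Sigma^\infty_+A(E)\to U(E).$$
Then $pc=\mathrm{ev}$.

**Lemma 3.1.** *If $N$ is $k$-connective and $k\ge1$, then $A(E)\simeq\Omega^\infty N$ and $c$ is $3k$-connected.*

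*Proof.* Choose a splitting $E=\mathbb S\oplus N$. It identifies $A(E)$ with $\Omega^\infty N$. The composite
$$U(E)/U(\mathbb S)\to V(E)/V(\mathbb S)\to V(N)$$
is a map of extensions of $N$ by $D_2N$, and so is an equivalence. Thus $c$ is the sum of the identity of $\mathbb S$ and the natural map
$$\bar c:\Sigma^\infty\Omega^\infty N\to V(N),\qquad x\mapsto V(x)(1).$$

The Taylor tower of $\Sigma^\infty\Omega^\infty$ has layers $(N^{\otimes m})_{h\Sigma_m}$ and converges on 1-connective spectra [G, AK]. So the map to its second stage $P_2(N)$ is $3k$-connected. Since $V$ is 2-excisive, $\bar c$ factors through a natural map $P_2(N)\to V(N)$ over $N$.

On fibres over $N$ this is a map of 2-homogeneous functors. Such a map is an equivalence if it is one on second cross effects [G]. The second cross effect of $\bar c$ is the product of the counits,
$$\Sigma^\infty\Omega^\infty N\otimes\Sigma^\infty\Omega^\infty N'\to N\otimes N'.$$
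This map is the bilinearisation of its source, and that bilinearisation is the second cross effect of $P_2$. Hence $P_2\simeq V$. ∎

## 4. The obstruction

We construct a homomorphism $\theta:\mathcal F_d(B,\xi)\to L_d(B,\xi)$ adapted to $U$. It will turn out to equal $\sigma'$.

An *augmented space* $\mathbf Y=(Y,E)$ consists of a homotopy finite space $y:Y\to B$ and a finite $E\in\mathrm{Sp}^Y$ with a map $E\to\mathbb S$. A morphism consists of a map $g:Y\to Y'$ over $B$ and a map $E\to g^*E'$ over $\mathbb S$. An ordinary space $Y$ is regarded as $(Y,\mathbb S)$. Put
$$[\mathbf Y]=y_!E,\qquad T\mathbf Y=\langle[\mathbf Y]\rangle,\qquad N(\mathbf Y)=\operatorname{fib}([\mathbf Y]\to[Y]).$$
Pushouts are formed by gluing the spaces and then gluing the pushforwards of the spectra. These three functors preserve pushouts.

Apply (3.1) fibrewise over $Y$, and use the unit map of arrows $(E\to\mathbb S)\to y^*([\mathbf Y]\to[Y])$. The map $E\to\operatorname{cofib}(p)=\Sigma\operatorname{fib}(p)$ yields a natural map
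$$\kappa:T\mathbf Y\to\Sigma\langle D_2N(\mathbf Y)\rangle .$$
By (3.1), $\operatorname{tr}\kappa$ factors naturally as
$$T\mathbf Y\to\langle R([\mathbf Y]\to[Y])\rangle\to\Sigma\langle N(\mathbf Y)\otimes N(\mathbf Y)\rangle.\tag{4.1}$$
The two components of the first arrow are a map $\delta:T\mathbf Y\to\langle[Y]\otimes[\mathbf Y]\rangle$ and its transpose. For an ordinary space, $\delta$ is induced by the diagonal and linearises to the cap product with $\mathbb Z\pi$ coefficients.

A *perfect pair* of dimension $n$ is a morphism $\mathbf P\to\mathbf Y$ with a class $\rho\in\pi_n(T\mathbf Y/T\mathbf P)$ such that both
$$\delta\rho\in\pi_n\langle[Y]\otimes[\mathbf Y]/[\mathbf P]\rangle\quad\text{and}\quad\delta\partial\rho\in\pi_{n-1}\langle[P]\otimes[\mathbf P]\rangle$$
are perfect. Every Poincaré pair over $B$ is a perfect pair.

**Lemma 4.1.** *For a perfect pair, the class $\operatorname{tr}\kappa\rho\in\pi_{n-1}\langle N(\mathbf Y)\otimes N(\mathbf Y)/N(\mathbf P)\rangle$ is perfect. Thus $(N(\mathbf P),\kappa\partial\rho)$ is null-cobordant. If $N(\mathbf P)=0$, then $(N(\mathbf Y),\kappa\rho)$ is a quadratic Poincaré object of dimension $n-1$.*

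*Proof.* The first arrow of (4.1), applied to $\rho$, gives a commutative square
$$\begin{array}{ccc}
\Sigma^n[Y]^\vee&\longrightarrow&[\mathbf Y]/[\mathbf P]\\
\downarrow&&\downarrow\\
\Sigma^n[\mathbf Y]^\vee&\longrightarrow&[Y]/[P].
\end{array}$$
The second arrow of (4.1) takes this square to the induced map of vertical cofibres, $\Sigma^nN(\mathbf Y)^\vee\to\Sigma(N(\mathbf Y)/N(\mathbf P))$.

The top arrow is an equivalence by hypothesis. The bottom arrow is the transpose of the image of $\delta\rho$ in $\langle[Y]/[P]\otimes[\mathbf Y]\rangle$, so it is an equivalence by (2b). Hence the map of cofibres is an equivalence. ∎

**Lemma 4.2.** *Let $\mathbf P$ be an augmented space, and let $\rho\in\pi_n(B^\xi/T\mathbf P)$ have $\delta\partial\rho$ perfect. Then there is a perfect pair $(\mathbf Y,\mathbf P,\rho_0)$ with $\rho_0\mapsto\rho$. If $B$ is homotopy finite, one can take $Y=B$.*

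We call such a pair a *filling*.

*Proof.* Write $\mathbf P=(P,E_P)$. By compactness there is a factorisation $P\xrightarrow{i}Y\to B$, with $Y$ finite, such that $\rho$ lifts to $\pi_n(Y^\xi/T\mathbf P)$. In $\mathrm{Sp}^Y$, this lift is adjoint to a map $\Sigma^n\mathbb S^\vee\to\mathbb S/i_!E_P$. Define
$$E_0=\mathbb S\times_{\mathbb S/i_!E_P}\Sigma^n\mathbb S^\vee .$$
Then $E_0$ is finite and $E_0/i_!E_P\simeq\Sigma^n\mathbb S^\vee$. Let $\mathbf Y=(Y,E_0)$, and let $\rho_0$ be the class adjoint to this equivalence. It maps to $\rho$. It is perfect over $Y$, so its pushforward $\delta\rho_0$ is perfect over $B$. ∎

For a cycle $(P,\rho)$, choose a filling and set
$$\theta(P,\rho)=(N(\mathbf Y),\kappa\rho_0)\in L_d(B,\xi)\cong L_d(\pi,w).$$
When $B$ is homotopy finite, the filling with $Y=B$ just constructed defines the *quadratic boundary* $(N_0,\psi_0)$. The object $N_0$ is the fibre of the duality map $\Sigma^{d+1}\mathbb S^\vee\to\mathbb S/[P]$.

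**Proposition 4.3.** *The map $\theta$ is a well-defined homomorphism on $\mathcal F_d(B,\xi)$, natural in $B$.*

*Proof.* The construction is compatible with disjoint union, with changing the sign of $\rho$, and with pushforward. So it suffices to show that any filling $(\mathbf Y,P,\rho_0)$ of a bounding cycle gives zero.

Put $n=d+1$, let $(W,P)$ bound the cycle, and form $\mathbf Z=\mathbf Y\cup_PW$. The class $(\rho_0,-\rho_W)\in\pi_n(T\mathbf Z/TP)$ maps to zero in $\pi_n(B^\xi/TP)$. It therefore comes from some $\zeta\in\pi_{n+1}(B^\xi/T\mathbf Z)$. Let $z=\partial\zeta\in\pi_nT\mathbf Z$.

The class $\delta z$ comes from the pushout of $[Y]\otimes[\mathbf Y]$ and $[W]\otimes[W]$ along $[P]\otimes[P]$. Its image in $\langle[Z]/[W]\otimes[\mathbf Z]/[\mathbf Y]\rangle$ is thus canonically null. The two classes induced as in (2a) are
$$\delta\rho_0\in\pi_n\langle[Y]/[P]\otimes[\mathbf Y]\rangle,\qquad-\delta\rho_W\in\pi_n\langle[W]\otimes[W]/[P]\rangle .$$
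Both are perfect, the first by (2b). Hence $\delta z$ is perfect.

Lemmas 4.2 and 4.1, applied to $\zeta$, show that $(N(\mathbf Z),\kappa z)$ is null-cobordant. Since $N(W)=N(P)=0$, we have $N(\mathbf Z)=N(\mathbf Y)$, and $\kappa$ factors through $T\mathbf Z/TW=T\mathbf Y/TP$. So $\kappa z=\kappa\rho_0$. ∎

### Normal maps

Let $f:M\to X$ be a normal map, and take $B=X$. The class $\alpha_X\in\pi_d\langle\mathbb S\otimes\mathbb S\rangle$ is perfect. So evaluation on it gives
$$\pi_0\operatorname{map}(\mathbb S,F)\cong\pi_d\langle F\rangle\quad\text{for all }F.\tag{4.2}$$
Let $t:\mathbb S\to[M]$ correspond to $\alpha_M$. It is a section of the augmentation $\epsilon$. Hence $[M]=\mathbb S\oplus N_f$, where $N_f$ is the stable kernel.

Since $\Delta$ splits $p$, the difference $\Delta t-U(t):\mathbb S\to U[M]$ lifts uniquely to a map $h_f:\mathbb S\to D_2N_f$. Put $\psi_f=h_f\alpha_X$. The *quadratic kernel* is $(N_f,\psi_f)$. The class $\psi_f$ is characterised by
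$$\Delta\alpha_M=U(t)\alpha_X+\psi_f\quad\text{in }\pi_d\langle U[M]\rangle.\tag{4.3}$$

**Proposition 4.4.** *The quadratic kernel is a quadratic Poincaré object representing $\theta(x_f)$. Its linearisation is Ranicki's quadratic kernel. Hence $\theta(x_f)=\sigma(f)$.*

*Proof.* Let $P=M\sqcup X$ and $\mathbf Y=(X,[M])$. Map $P$ to $\mathbf Y$ by
$$(1,t):[P]=[M]\oplus\mathbb S\to[M].$$
The fibre of this map is $(t,-1):\mathbb S\to[P]$. So $[M]/[P]=\Sigma\mathbb S$, and $\rho_0=\Sigma\alpha_X$ makes $\mathbf Y$ a filling of $x_f$.

On this pair, $\kappa$ is the suspension of the map $\operatorname{fib}([P]\to[M])\to\operatorname{fib}(p)$ induced by $(\Delta,U(t)):[P]\to U[M]$. That map is $h_f$. Thus $\kappa\rho_0=\psi_f$.

Since $(\epsilon\otimes1)\delta\alpha_M=\alpha_M$, the map $t$ is the dual of $\epsilon$ under Poincaré duality. Therefore $F=q_!t:\Sigma^\infty_+\tilde X\to\Sigma^\infty_+\tilde M$ is Ranicki's Umkehr map.

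The image of $h_f$ in $V[M]$ is $\Delta t-V(t)\Delta$. Apply $q_!$ and the canonical maps $q_!V\to Vq_!$ and $q_!D_2\to D_2q_!$. Then $h_f$ induces the unique $\pi$-map $\Sigma^\infty_+\tilde X\to D_2\Sigma^\infty_+\tilde M$ that lifts the $C_2$-equivariant difference $\Delta F-(F\wedge F)\Delta$.

Up to sign, this is the definition of the $\pi$-equivariant geometric Hopf invariant of $F$. Crabb and Ranicki [CR] prove that it induces the quadratic construction $\psi_F$ on chains. Ranicki's kernel is by definition the projection to $C(N_f)$ of the value of $\psi_F$ on the fundamental class [R1, II]. ∎

## 5. Proof of Theorem C

We have the filling $[P]\to E_0\to\mathbb S$ of Lemma 4.2, with $N_0=\operatorname{fib}(E_0\to\mathbb S)$, and a null-cobordism $(N_0\to N,\chi)$. Define
$$E=E_0\cup_{N_0}N .$$
This is a finite augmented object under $[P]$, and the fibre of $E\to\mathbb S$ is $N$. We will realize $E$ as $[W]$.

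There is a canonical map $[P]\xrightarrow{\Delta}U[P]\to U(E)$. Put
$$\bar E_0=E_0/[P],\qquad\bar E=E/[P],\qquad\bar U=U(E)/[P].$$
There is a fibre sequence $D_2N\to\bar U\xrightarrow{p}\bar E$. The classes $\rho_0$ and $\chi$ give equivalences
$$\bar E_0\simeq\Sigma^n\mathbb S^\vee,\qquad\bar E/\bar E_0=N/N_0\simeq\Sigma^nN^\vee.\tag{5.1}$$
Let $\rho_E\in\pi_n\langle\bar E\rangle$ be the image of $\rho_0$. Diagram (3.1) gives a map
$$\beta:\bar U\to U(E)/U[P]\to(E\otimes E)/([P]\otimes[P])\to E\otimes\bar E$$
with $(\epsilon\otimes1)\beta=p$.

### Step 1. The class $\rho_E$ has a lift $u\in\pi_n\langle\bar U\rangle$ with $\beta u$ perfect

All objects and maps in this step are functorial in the object $N$ under $N_0$.

Let $G(N)=\bar U\times_{\bar E}\bar E_0$. It is an extension of $\bar E_0$ by $D_2N$, and hence is the pushout of $G(N_0)\leftarrow D_2N_0\to D_2N$. This gives a cofibre sequence
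$$D_2N_0\to G(N)\to\bar E_0\oplus D_2N/D_2N_0 .$$
Its connecting map sends $\rho_0$ to $\pm\psi_0$, by the definition of $\kappa$, and sends $\chi$ to $\psi_0$. After changing the sign of $\chi$ if necessary, $(\rho_0,\chi)$ lifts to a class $g\in\pi_n\langle G(N)\rangle$. Let $u$ be the image of $g$ in $\pi_n\langle\bar U\rangle$. It lifts $\rho_E$.

Since $E/N=\mathbb S$, the map $\beta$ induces
$$G(N)\to(E\otimes\bar E)\times_{\bar E}\bar E_0=\operatorname{fib}\bigl(E\otimes\bar E\to E/N\otimes\bar E/\bar E_0\bigr).$$
So $g$ equips $\beta u$ with a null-homotopy as in (2a). The first induced class, in $\langle\mathbb S\otimes\bar E_0\rangle$, is $\rho_0$. It is perfect.

The second induced class is the image of $g$ under a natural map $G(N)\to N\otimes N/N_0$. The target vanishes when $N=N_0$. So this map factors naturally through
$$G(N)/G(N_0)=D_2N/D_2N_0 .$$
By (3.1), its restriction to $D_2N$ is, naturally in $N$, the transfer followed by the projection. The second class is therefore $\operatorname{tr}\chi$, which is perfect. By (2a), $\beta u$ is perfect.

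### Step 2. There is a retraction $r:\bar U\to D_2N$ with $ru=0$

Regard $u$ as a map $\Sigma^n\mathbb S^\vee\to\bar U$. By (5.1), the cofibre of $pu$ is $\Sigma^nN^\vee$. Hence there is a cofibre sequence
$$D_2N\to\operatorname{cofib}(u)\to\Sigma^nN^\vee .$$
Its extension class lies in
$$\pi_0\operatorname{map}(\Sigma^nN^\vee,\Sigma D_2N)=\pi_{n-1}\langle N\otimes D_2N\rangle .$$
This group is zero, because $N\otimes D_2N$ is $3k$-connective. A splitting gives $r$.

We also write $r$ for the composite $U(E)\to\bar U\to D_2N$. The maps $(p,r)$ are equivalences
$$U(E)\simeq E\oplus D_2N,\qquad\bar U\simeq\bar E\oplus D_2N.\tag{5.2}$$

### Step 3. A space approximating $E$

Form the spaces $A=A(E)$ and $K=\Omega^\infty D_2N$ fibrewise over $B$. The map $[P]\to E$ is adjoint to a map $P\to A$. By naturality of $\Delta$, the map $c:[A]\to U(E)$ is a map under $[P]$.

The composite $rc:[A]/[P]\to D_2N$ is therefore adjoint to a map $A\to K$ over $B$, together with a homotopy from its restriction on $P$ to the zero section. Let $Z=A\times_KB$ be the pullback of the zero section. We obtain a factorisation $P\to Z\to A$ such that
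$$[Z]/[P]\to[A]/[P]\xrightarrow{\ rc\ }D_2N\quad\text{is null.}\tag{5.3}$$
The fibres $A_b$ are $(k-1)$-connected and the fibres $K_b$ are $(2k-1)$-connected. So each $Z_b$ is $(k-1)$-connected. As $k\ge2$, the space $Z$ is connected and $\pi_1Z=\pi$.

We claim that $\mathrm{ev}:[Z]\to E$ is $(3k-1)$-connected. By Ganea's theorem, the fibre of $A_b/Z_b\to K_b$ is the join $Z_b*\Omega K_b$. This join is $(3k-1)$-connected. The counit $\Sigma^\infty K_b\to D_2N_b$ is $4k$-connected. Hence the right vertical map in the following diagram of cofibre sequences is $3k$-connected:
$$\begin{array}{ccccc}
[Z]&\longrightarrow&[A]&\longrightarrow&[A]/[Z]\\
\downarrow&&\downarrow{\scriptstyle c}&&\downarrow\\
\operatorname{fib}(r)&\longrightarrow&U(E)&\xrightarrow{\ r\ }&D_2N .
\end{array}$$
The middle map is $3k$-connected by Lemma 3.1. So the left map is $(3k-1)$-connected. By (5.2), $p$ identifies $\operatorname{fib}(r)$ with $E$, and $pc=\mathrm{ev}$. This proves the claim.

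### Step 4. A finite complex realizing $E$

We follow Wall's finiteness argument [W1].

By Step 1, $\bar E\simeq\Sigma^nE^\vee$, and $E$ is $0$-connective. So the cohomology of $C(\bar E)$, with any coefficient module, vanishes above degree $n$.

Since $\pi$ is finitely presented, we can attach finitely many cells of dimension at most $2$ to $P$ to obtain a connected $W_1\to Z$ that is an isomorphism on $\pi_1$.

Suppose that $2\le j\le n$, and that $W_{j-1}\to Z$ is $(j-1)$-connected and an isomorphism on $\pi_1$. Then $E/[W_{j-1}]$ is finite and $j$-connective. Consider
$$\pi_j(Z,W_{j-1})\cong H_j(\tilde Z,\tilde W_{j-1})\to H_jC(E/[W_{j-1}]).\tag{5.4}$$
The target is finitely generated. By Step 3 and the inequality $n\le3k-1$, the map is bijective for $j<n$ and surjective for $j=n$. For $j<n$, attach $j$-cells along finitely many generators to obtain $W_j$.

Now take $j=n$. The pair $(W_{n-1},P)$ has dimension at most $n-1$. So the finite complex $C(E/[W_{n-1}])$ has no cohomology above degree $n$, with any coefficients. It is also $n$-connective. Hence it is equivalent to a stably free module in degree $n$.

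Wedging trivially mapped $(n-1)$-spheres onto $W_{n-1}$ makes this module free. Lift a basis through (5.4) and attach the corresponding $n$-cells. We obtain $P\to W\to Z$, with $W$ homotopy finite and $\pi_1W=\pi$, such that
$$e:[W]\to[Z]\to E$$
is an equivalence under $[P]$ and over $\mathbb S$. In particular $W\to B$ has stable kernel $N$, and so is $k$-connected.

### Step 5. Poincaré duality

Let $\rho_W\in\pi_n(W^\xi/P^\xi)$ correspond to $\rho_E$ under $e$. It maps to $\rho$.

By naturality of $\Delta$, the map $U(e)\Delta:[W]/[P]\to\bar U$ is the restriction of $c$. The class $U(e)\Delta\rho_W$ therefore has image $\rho_E$ under $p$, and image zero under $r$ by (5.3). The class $u$ has the same two images. By (5.2),
$$U(e)\Delta\rho_W=u.\tag{5.5}$$

Apply $\beta$. Since $\Delta$ lifts the diagonal, $e$ identifies $\delta\rho_W$ with the perfect class $\beta u$. After linearisation, this says that cap product with the Hurewicz image of $\rho_W$ is a chain equivalence
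$$\operatorname{Hom}_{\mathbb Z\pi}(C_{n-*}(\tilde W),\mathbb Z\pi)\to C_*(\tilde W,\tilde P).$$
As $\pi_1W=\pi$, duality holds for every local coefficient system on $W$. The boundary $(P,\partial\rho)$ is Poincaré by hypothesis. So $(W,P)$ is a Poincaré pair bounding $(P,\rho)$. ∎

## 6. Consequences

### Proof of Theorem D

Let $(N,\chi)$ be a $k$-connective quadratic Poincaré object of dimension $d\le3k-1$ over $X$. Apply §5 with $B=X$, $P=\emptyset$, $n=d$ and $\rho=\alpha_X$. Then $E_0=\mathbb S$ and $N_0=0$, and $(N,\chi)$ is a null-cobordism of $0$.

We get $E=\mathbb S\oplus N$ and $u=U(t)\alpha_X+\chi$, where $t$ is the inclusion of $\mathbb S$. The resulting Poincaré space $f:M=W\to X$ has $\alpha_M=t\alpha_X$. Comparing (5.5) with (4.3) gives $(N_f,\psi_f)\cong(N,\chi)$. This proves surjectivity.

Now let $d\le3k-2$, and let $M'\to X$ be any $k$-connected normal map whose kernel is isomorphic to $(N,\chi)$. We show that it is equivalent to the map $M\to X$ just constructed.

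By (4.3), there is an equivalence $e':[M']\to E$ over $\mathbb S$ with $e'\alpha_{M'}=t\alpha_X$ and $U(e')\Delta\alpha_{M'}=u$. Consider
$$rU(e')\Delta:\ \mathbb S\oplus N\simeq[M']\to D_2N .$$
It vanishes on $\mathbb S$, by (4.2) and $ru=0$. It vanishes on $N$ because
$$\pi_0\operatorname{map}(N,D_2N)\cong\pi_d\langle N\otimes D_2N\rangle=0 .$$
Hence the adjoint $M'\to A$ of $e'$ lifts to $Z$.

The object $[Z]/[M]\simeq\operatorname{fib}([Z]\to E)$ is $(3k-1)$-connective. So $M\to Z$ is $(3k-2)$-connected. The space $M'$ has the homotopy type of a $d$-dimensional complex [W2], so $M'\to Z$ lifts to a map $M'\to M$.

This lift is a map over $X$ compatible with $e$ and $e'$. It is an isomorphism on $\pi_1$ and on the homology of universal covers, and it carries $\alpha_{M'}$ to $\alpha_M$. It is the required equivalence. ∎

### Injectivity of $\theta$ for $d\ge3$

Both $\mathcal F_d(B,\xi)$ and $L_d(\pi,w)$ are colimits over the finite connected subcomplexes of $B$. So we may assume that $B$ is finite.

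Put $n=d+1$ and $k=\lfloor n/2\rfloor$. Since $n\ge4$, we have
$$k\ge2\qquad\text{and}\qquad n\le2k+1\le3k-1 .$$
Suppose $\theta(P,\rho)=0$. By the algebraic $\pi$-$\pi$ theorem, the quadratic boundary has a null-cobordism. Lemma 2.1 makes it $k$-connective. By Theorem C, the cycle bounds a Poincaré pair $(W,P)$ with $W\to B$ $k$-connected.

### Proof of Theorem A for $d\ge3$

If $\sigma(f)=0$, then $\theta(x_f)=0$ by Proposition 4.4. So $x_f$ bounds a Poincaré pair $(W,M\sqcup X)$ over $X$.

Choose a function $W\to I$ equal to $0$ on $M$ and to $1$ on $X$. The resulting map $W\to X\times I$ has degree one, because it does on the boundary. It is a normal cobordism from $f$ to $\mathrm{id}_X$. ∎

### Proof of Theorem B for $d\ge4$

Let $X$ be a connected Poincaré space of dimension $d$. By the $\pi$-$\pi$ theorem and Lemma 2.1, each element of $L_d(\pi_1X,w)$ is represented by a $\lfloor d/2\rfloor$-connective object over $X$. By Theorem D and Proposition 4.4, it equals $\sigma(f)$ for a normal map $f$ to $X$.

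Again we may assume that $B$ is finite. Apply the injectivity argument to the zero $(d-1)$-cycle $(\emptyset,0)$. It produces a closed $d$-dimensional Poincaré space $X$ over $B$ with $X\to B$ 2-connected. The classes $x_f$ of normal maps to this $X$ then map onto $L_d(\pi,w)$.

Hence $\theta$ is bijective, and every element of $\mathcal F_d(B,\xi)$ is the image of some $x_f$. The natural homomorphisms $\theta$ and $\sigma'$ agree on these classes, so $\sigma'=\theta$. ∎

## 7. Low dimensions

It remains to prove Theorem A for $d\le2$ and Theorem B for $d\le3$. This is the only section that uses manifolds.

**Proposition 7.1.** *We have $\mathcal F_0(B,\xi)=\mathcal F_1(B,\xi)=0$ and $\mathcal F_2(B,\xi)=\mathbb Z/2$, and $\theta$ is injective on these groups. For $d\le3$, the group $\mathcal F_d(B,\xi)$ is generated by the images of the classes $x_f$ of normal maps $M\to X$ over $B$.*

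*Proof.* Let $B'=B\times_{BG}BO$. The fibre $G/O$ of $B'\to B$ is simply connected, with $\pi_2=\mathbb Z/2$ and $\pi_3=0$. By Freudenthal's theorem, $\pi_3^s(G/O)=0$. The Atiyah–Hirzebruch spectral sequence gives
$$\pi_{d+1}(B^\xi/B'^\xi)\cong H_{d-2}(B;\mathbb Z/2)\qquad(d\le3).$$

Call a cycle $(P,\rho)$ *smooth* if $P$ is a smooth manifold with a normal $B'$-structure and $\partial\rho$ is its Pontryagin–Thom class. The image of $\rho$ in the displayed group is an invariant $\tau(P,\rho)$, additive under disjoint union. If $\tau=0$, then $\rho$ lifts to $\pi_{d+1}(B'^\xi/P^\xi)$, and the cycle bounds by Thom transversality.

*The case $d\le2$.* Every Poincaré space of dimension at most $2$ is homotopy equivalent to a smooth manifold [W2, EML]. By uniqueness of the Spivak normal structure, every cycle can be made smooth. Hence $\mathcal F_0=\mathcal F_1=0$. For $d=2$, any two smooth cycles with $\tau\ne0$ have sum zero, so $\mathcal F_2$ has at most two elements.

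The normal map $T^2\to S^2$ of Arf invariant one, placed over a point of $B$, gives an element of $\mathcal F_2$. Its image under $\theta$ is non-zero, since it survives under $L_2(\pi,w)\to L_2(\mathbb F_2)$. This proves all the assertions for $d\le2$.

*The case $d=3$.* Let $(P,\rho)$ be a cycle. The Spivak fibration of a Poincaré 3-complex has a vector bundle reduction [La]. Transversality therefore gives a normal map $f:M\to P$ with $M$ smooth and $f_*\alpha_M=\partial\rho$. Adding $x_f$, component by component, and cancelling $P\sqcup-P$ turns the cycle into a smooth one. It remains to realize every value of $\tau$ by a smooth cycle of the form $x_f$.

Represent a class in $H_1(B;\mathbb Z/2)$ by a loop $\gamma$. Let $X$ be the $S^2$-bundle over $S^1$ with orientation character $\gamma^*w$, mapped to $B$ through $\gamma$. Its normal bundle defines a lift $\ell_0:X\to B'$, with Pontryagin–Thom class $\alpha_X$. Choose a second lift $\ell_1$ whose difference class in $H^2(X;\pi_2(G/O))$ is dual to a section of $X\to S^1$.

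Transversality, applied to $\alpha_X$ using $\ell_1$, gives a smooth normal map $f$ to $X$. The invariant $\tau(x_f)$ is the image of $\alpha_X$ under the map $\Sigma X^\xi\to B^\xi/B'^\xi$ determined by the two lifts. This is the image of the Poincaré dual of their difference class, namely $[\gamma]$. ∎

The proposition shows that $\sigma'=\theta$ for $d\le3$. Together with §6, it shows that $\theta$ is injective in every dimension. This completes the proof of Theorem B. The deduction of Theorem A in §6 now applies for all $d$. ∎

### The range of surjectivity

The group $L_d(\mathbb Z^d)$ has an element of infinite order. So by Proposition 7.1, $\sigma'$ is not onto for $B=T^d$, $\xi$ trivial and $d\le2$.

For $d=3$, assume Wall's conjecture that every aspherical Poincaré 3-complex is homotopy equivalent to a manifold. Let $g:P\to T^3$ be a map from a connected oriented Poincaré 3-complex. We claim that its rational symmetric signature over $\mathbb Z[\mathbb Z^3]$ is $\deg g$ times that of $T^3$.

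By [T, Cr], $P$ is a connected sum of aspherical complexes and complexes with virtually free fundamental group. The claim holds for manifold summands because $\Omega_3^{SO}(T^3)=H_3(T^3)$. On a virtually free summand, the homomorphism to $\mathbb Z^3$ factors through a free group. Both $H_3$ and $L_3\otimes\mathbb Q$ vanish for a free group, so the claim holds there too.

It follows that every normal map over $T^3$ has torsion obstruction. By Proposition 7.1, $\sigma'$ is then not onto. So if Wall's conjecture holds, the bound $d\ge4$ in Theorem B is optimal.
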